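# p-adic spaces of pseudocharacters without Mazur's finiteness condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chenevier proved that the continuous pseudocharacters of a profinite group satisfying Mazur's condition $\Phi_p$ form a rigid analytic space. Paškūnas and Quast extended this to all generalised reductive groups $G$. We replace $\Phi_p$ by weaker conditions on the single group $H^1(\Gamma,\operatorname{ad}\bar\rho)$. Its finiteness suffices for every $G$ and every $p$, although the pseudodeformation ring can then be non-noetherian. For $G=\mathrm{GL}_d$, for semisimple $\operatorname{ad}\bar\rho$, and in the unobstructed case, it suffices that the invariant-theoretic quotient of $H^1$ by the centraliser of $\bar\rho$ be finite-dimensional. In the unobstructed case this criterion is also necessary, and it computes the dimension of the space.

## 1. Introduction

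### Setting

Let $L/\mathbb Q_p$ be finite, with ring of integers $\mathcal O$, uniformiser $\varpi$ and residue field $k$. Let $\Gamma$ be any profinite group. Let $G$ be a generalised reductive group over $\mathcal O$: it is smooth and affine, $G^0$ is reductive, and $G/G^0$ is finite.

A continuous *$G$-pseudocharacter* $\Theta$ over a topological $\mathcal O$-algebra $A$, in the sense of V. Lafforgue, is a family of $\mathcal O$-algebra maps
$$\Theta_n:\mathcal O[G^n]^{G^0}\to C(\Gamma^n,A)\qquad(n\ge1)$$
such that $\Theta(f\circ w)(\gamma)=\Theta(f)(w(\gamma))$ for every tuple $w$ of nonempty positive words. A representation $\rho$ has the pseudocharacter $\Theta_\rho(f)(\gamma)=f(\rho(\gamma))$. For $G=\mathrm{GL}_d$, pseudocharacters are the same as Chenevier's determinants [EM].

For a rigid space $Y$ over $L$, let $X(Y)$ be the set of continuous pseudocharacters over $\mathcal O(Y)$. For $G=\mathrm{GL}_d$ this is the functor $E^{\rm an}$ of [Ch].

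Fix a continuous $\bar\rho:\Gamma\to G(k)$ that is $G$-completely reducible over $\bar k$. Let $\mathfrak g=\operatorname{Lie}G_k$, with $\Gamma$ acting through $\bar\rho$. Let $X_{\bar\rho}\subset X$ consist of the pseudocharacters whose specialisation at every point is integral and reduces to $\Theta_{\bar\rho}$.

We use three profinite local $\mathcal O$-algebras:

* $R^{\rm ps}$, the universal deformation ring of $\Theta_{\bar\rho}$ [Q, Thm. 5.4];
* $R^\square$, the universal lifting ring of $\bar\rho$, with universal lift $\rho^\square$;
* $R^\flat$, the image of $R^{\rm ps}\to R^\square$.

Thus $R^\flat$ is the closure of the subalgebra formed by the elements $f(\rho^\square(\gamma))$ with $f$ invariant. The map $R^{\rm ps}\to R^\flat$ need not be injective [Luo].

### Previous results

Condition $\Phi_p$ says that $\operatorname{Hom}(U,\mathbb F_p)$ is finite for every open subgroup $U\subset\Gamma$. It forces $H^1(\Gamma,V)$ to be finite for every finite $\mathbb F_p[\Gamma]$-module $V$.

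* Under $\Phi_p$, the ring $R^{\rm ps}$ is noetherian and $X$ is representable. For $\mathrm{GL}_d$ this is Chenevier's main theorem [Ch, Thms. D, F]. For general $G$ it is due to Quast [Q] when $\Gamma$ is topologically finitely generated, and to Paškūnas–Quast [PQ] in general.
* If $G=\mathrm{GL}_d$ and $H^1(\Gamma,\mathfrak g)$ is finite, then $R^{\rm ps}$ is noetherian, so $X_{\bar\rho}$ is representable. This is due to Chenevier for $p>d$ and to Wang-Erickson [WE1] for all $p$.
* Quast [Q, Thm. B(3)] proves that $R^{\rm ps}$ is noetherian when some $\iota:G\to\mathrm{GL}_d$ with $p>d$ is surjective on invariants of tuples and $H^1(\Gamma,\operatorname{ad}\iota\bar\rho)$ is finite.

### New results

Let $Z$ be the scheme-theoretic centraliser of $\bar\rho$ in $G^0_k$, and let $\Omega=G^0_k/Z$ be the orbit of $\bar\rho$. Put
$$N=Z^1(\Gamma,\mathfrak g)/T_{\bar\rho}\Omega,\qquad \delta=\sup_W\ \dim k[W]^Z\in\mathbb N\cup\{\infty\}.$$
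Here $W$ runs over the finite-dimensional $Z$-submodules of $N$, and $\dim$ is Krull dimension. The module $N$ is a quotient of $H^1(\Gamma,\mathfrak g)$ by a finite-dimensional subspace. If $Z$ is smooth, then $N=H^1(\Gamma,\mathfrak g)$ and $\delta$ is the dimension of $H^1(\Gamma,\mathfrak g)/\!/Z$.

**Theorem A.** *Assume one of the following.*

* **(a)** *$H^1(\Gamma,\mathfrak g)$ is finite. More generally, some cocharacter $\lambda$ of $Z_{\bar k}$ acts on $H^1(\Gamma,\mathfrak g)\otimes\bar k$ with weights $\ge0$ and with finite-dimensional weight-zero space.*
* **(b)** *$\delta<\infty$ and $G=\mathrm{GL}_d$.*
* **(c)** *$\delta<\infty$ and $\mathfrak g$ is a semisimple $\Gamma$-module.*
* **(d)** *$\delta<\infty$ and $H^2(\Gamma,\mathfrak g)=0$.*

*Then $R^\flat$ is noetherian and $X_{\bar\rho}$ is represented by $(\operatorname{Spf}R^\flat)^{\rm rig}$. This is a closed subspace of an open polydisc, hence quasi-Stein, and its dimension is at most $\delta$.*

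Hypothesis (a) implies $\delta<\infty$, because invariant polynomials then depend only on the weight-zero component. For connected $G$ with Coxeter number $h$, the module $\mathfrak g$ is automatically semisimple if $p>2h-2$ [Se, §5].

For $\mathrm{GL}_d$, let $V_i$ be the irreducible constituents of $\bar\rho\otimes\bar k$. Then $\delta<\infty$ means exactly that $\operatorname{Ext}^1_\Gamma(V_i,V_j)$ is finite-dimensional whenever it lies on an oriented cycle of nonzero Ext groups (Lemma 6.3). All other Ext groups may be infinite-dimensional.

**Theorem B (sharpness).**

1. *If $H^2(\Gamma,\mathfrak g)=0$, then $X_{\bar\rho}$ is representable by a rigid space if and only if $\delta<\infty$. It is then nonempty and equidimensional of dimension $\delta$.*
2. *If $\mathfrak g$ is semisimple and $\delta=\infty$, there is a surjection $\tilde\Gamma\to\Gamma$ with $Z^1(\tilde\Gamma,\mathfrak g)=Z^1(\Gamma,\mathfrak g)$ such that the functor $X_{\bar\rho}$ of $\tilde\Gamma$ is not representable.*

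**Corollary C.** *Suppose that every completely reducible $\bar\rho$ over a finite extension of $k$ satisfies one of (a)–(d). Then $X$ is represented by a disjoint union of closed subspaces of open polydiscs. If $\operatorname{cd}_p\Gamma\le1$, then $X$ is representable if and only if $\delta<\infty$ for every such $\bar\rho$.*

Since $\Phi_p$ implies (a) for every $\bar\rho$, this contains the representability theorems of [Ch], [Q] and [PQ].

**Theorem D.**

1. *$R^{\rm ps}$ is noetherian in cases (b) and (c). For every $G$ and $p$, it is also noetherian if $H^1(\Gamma,\mathfrak g^{\rm ss})$ is finite, where $\mathfrak g^{\rm ss}$ is the semisimplification of the $\Gamma$-module $\mathfrak g$.*
2. *For every $p$ there is an example, with $G$ connected, in which $H^1(\Gamma,\mathfrak g)$ is finite and $R^{\rm ps}$ is not noetherian.*

The earlier proofs of representability all pass through the noetherianity of $R^{\rm ps}$. By D(2), that method cannot give Theorem A. Nor can one reduce to $\Phi_p$ by passing to a quotient of $\Gamma$ (§8.2).

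Two limits should be stated. First, I do not know whether $\delta<\infty$ suffices outside cases (a)–(d). Second, $\delta<\infty$ is not necessary for obstructed problems: for $\Gamma=(\mathbb Z/p)^{\mathbb N}$ and $G=\mathbb G_m$, one has $\delta=\infty$ and $X$ is a discrete rigid space.

The invariant $\delta$ is suggested by Luna's slice theorem [Lu]. The role of cycles of Ext groups for $\mathrm{GL}_d$ goes back to Bellaïche [Be] and Wang-Erickson [WE2].

## 2. Results used

**(F1)** [Ses], [Al]. Let $G^0$ act on a finitely generated $\mathcal O$-algebra $B$, and let $J$ be a stable ideal. Then $B^{G^0}$ is finitely generated and $(B/J)^{G^0}$ is finite over it. Every element of $(B/J)^{G^0}$ has a positive power that lifts to $B^{G^0}$.

**(F2)** [Ri], [BMR, §§3, 6]. Over an algebraically closed field, the $G^0$-orbit of a tuple in $G^n$ is closed if and only if the tuple generates a $G$-completely reducible subgroup.

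**(F3)** [Q, Thms. 3.7, 3.8]. A continuous pseudocharacter of $\Gamma$ over $\bar k$ or $\bar L$ comes from a continuous completely reducible representation, unique up to $G^0$-conjugacy.

**(F4)** [PQ, Cor. 4.3]. If $\Gamma$ is a free profinite group of finite rank, then $R^{\rm ps}=R^\flat$.

**(F5)** [dJ, §7.1]. Let $R=\mathcal O[[T_1,\dots,T_h]]/J$. Then $(\operatorname{Spf}R)^{\rm rig}$ is the subspace of the open polydisc cut out by $J$. Its points in an affinoid algebra $A$ are the continuous $\mathcal O$-algebra maps $R\to A$. Its dimension is at most $\dim R-1$.

We also use standard obstruction theory. Suppose $H^2(\Gamma,\mathfrak g)=0$, and let $Q$ be a complete noetherian local $\mathcal O$-algebra with residue field $k$. Then every continuous lift of $\bar\rho$ to a quotient of $Q$ lifts to $Q$.

## 3. Noetherianity of $R^\flat$

### The normal cone of the orbit

Let $U$ run over the open normal subgroups of $\Gamma$ contained in $\ker\bar\rho$. Let $B_U$ be the coordinate ring of the $\mathcal O$-scheme $\operatorname{Hom}(\Gamma/U,G)$. The transition maps $B_{U'}\to B_U$ are surjective.

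For a tuple $s\in\Gamma^n$ such that $\bar\rho(s)$ generates $\bar\rho(\Gamma)$, put $B_s=\mathcal O[G^n]$. Evaluation at $s$ gives compatible $G^0$-equivariant maps $B_s\to B_U$. Such a map is surjective if $s$ generates $\Gamma/U$.

Let $*$ stand for $U$ or $s$. By (F2), $\Omega$ is a closed subscheme of $\operatorname{Spec}B_*$. Let $\mathfrak n_*\subset\mathfrak m_*$ be the ideals of $\Omega$ and of the point $\bar\rho$. Both contain $\varpi$, and
$$R^\square=\varprojlim_{U,j}B_U/\mathfrak m_U^j .$$
Define the graded $k$-algebra
$$E_*=\bigoplus_{j\ge0}E_*^j,\qquad E^j_*=\mathfrak n_*^j/\mathfrak m_*\mathfrak n_*^j .$$
It is generated in degree one and carries an action of $Z$. Taking the fibre at $\bar\rho$ is an equivalence from $G^0$-equivariant $k[\Omega]$-modules to $Z$-modules. Hence
$$(\mathfrak n_*^j/\mathfrak n_*^{j+1})^{G^0}=(E_*^j)^Z.\tag{1}$$

Since $\Omega$ is regular, the map $E^1_U\to\mathfrak m_U/\mathfrak m_U^2$ is injective. To see this, write the local ring of $B_U$ as a quotient of a regular local ring; there the ideal of $\Omega$ is generated by part of a regular system of parameters.

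Put $P_U=\operatorname{Sym}E_U^1$ and $N_U=Z^1(\Gamma/U,\mathfrak g)/T_{\bar\rho}\Omega$. Regarding $\varpi$ as an invariant element of degree one, we get
$$P_U/(\varpi)=k[N_U],\qquad N=\bigcup_U N_U .$$

**Lemma 3.1.** *The algebra $\mathcal R_s=\bigoplus_j(\mathfrak n_s^j)^{G^0}$ is finitely generated. If $C$ is a graded $Z$-equivariant quotient of $E_s$, then $C^Z$ is finite over $\mathcal R_s$. Every element of $C^Z$ has a positive power in the image of $\mathcal R_s$.*

*Proof.* The equivariant $k[\Omega]$-algebra with fibre $C$ is a quotient of the Rees algebra $\bigoplus_j\mathfrak n_s^j$, and its ring of invariants is $C^Z$. Apply (F1). ∎

Since $G^n$ and $\Omega$ are regular, $E_s=\operatorname{Sym}E^1_s$. So if $s$ generates $\Gamma/U$, the lemma applies to $P_U$ and to all its graded equivariant quotients $C$. In particular $C^Z$ is finitely generated, and finite over $P_U^Z$. It follows that $\delta=\sup_U\dim k[N_U]^Z$. Also $P_U^Z/\varpi P_U^Z\subset k[N_U]^Z$ is a finite extension, so
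$$\dim C^Z\le\dim P_U^Z\le\delta+1.\tag{2}$$

Finally put
$$E=\bigoplus_j\varprojlim_UE_U^j,\qquad E^Z=\bigoplus_j\varprojlim_U(E_U^j)^Z .$$

**Lemma 3.2.** *Assume $\delta<\infty$. Suppose there are a subgroup $U_0$, a graded equivariant quotient $C$ of $P_{U_0}$, and a graded algebra map $\theta:E\to C$ such that:*

1. *in degree one, $\theta$ is the composite $E^1\to E^1_{U_0}\to C^1$;*
2. *$\theta$ maps $E^Z$ injectively into $C^Z$.*

*Then $R^\flat$ is noetherian of dimension at most $\delta+1$.*

*Proof.* Choose $s$ generating $\Gamma/U_0$. By condition 1, the composite $E_s\to E\to C$ is surjective and equivariant. By Lemma 3.1 and condition 2, $E^Z$ is a finite $\mathcal R_s$-module.

Consider
$$\mathcal I=\varprojlim_{U,j}(B_U/\mathfrak n_U^j)^{G^0}.$$
By (1), each term is a finite local ring with residue field $k$, so $\mathcal I$ is profinite. Let $F^j\subset\mathcal I$ be the ideal of elements that vanish in $B_U/\mathfrak n_U^j$ for all $U$. The $F^j$ tend to zero. By (1), $\operatorname{gr}_F\mathcal I$ is an $\mathcal R_s$-submodule of $E^Z$. It is therefore generated by the classes of finitely many elements $u_i\in F^{d_i}$.

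Let $S$ be the completion of $B_s^{G^0}$ at the maximal ideal of $\bar\rho(s)$. It is noetherian and compact, and it maps continuously to $\mathcal I$. By successive approximation, $\sum Su_i$ is dense in $\mathcal I$. It is also compact, so it equals $\mathcal I$.

The image of the natural map $\mathcal I\to R^\square$ is closed and contains every $f(\rho^\square(\gamma))$ with $f$ invariant. It thus contains $R^\flat$, which in turn contains the image of $S$. So $R^\flat$ is a subquotient of the finite $S$-module $\mathcal I$, and is noetherian.

For the dimension, suppose $\mathcal R_s$ is generated in degrees at most $b$, with $b\ge 1$, and put $c=\max d_i$. The same approximation gives $F^{bj+c}\subset\mathfrak m_S^j\mathcal I$. By (2),
$$\operatorname{length}(\mathcal I/\mathfrak m_S^j\mathcal I)\le\sum_{i<bj+c}\dim_k(C^i)^Z=O(j^{\delta+1}).$$
Hence $\dim R^\flat\le\dim_S\mathcal I\le\delta+1$. ∎

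**Proposition 3.3.** *In cases (a) and (d), $R^\flat$ is noetherian of dimension at most $\delta+1$.*

*Proof in case (a).* Weights are computed over $\bar k$. Choose $U_0$ such that $N_{U_0}$ contains the weight-zero part of $N$. For $U\subset U_0$, the weights of $\lambda$ on $E^1_U$ are $\le0$, and those on $K_U=\ker(E_U^1\to E^1_{U_0})$ are $<0$. So the ideal $K_UE_U$ has only negative weights, and $E_U^Z$ injects into $C_U=E_U/K_UE_U$.

Write $C_U=P_{U_0}/J_U$. The ideals $J_U$ are homogeneous and $Z$-stable, and they decrease with $U$. They therefore stabilise in each degree. Put $C=P_{U_0}/\bigcap_UJ_U$. The maps $E_U\to C_U$ induce a map $\theta:E\to C$ satisfying the conditions of Lemma 3.2.

*Proof in case (d).* We first claim that, given $U$ and $j\ge1$, the projection $P^j_{U'}\to P_U^j$ factors through $E^j_{U'}$ for all small enough $U'$.

Choose a surjection from a power series ring $Q$ over $\mathcal O$ onto $B_U/\mathfrak m_U^2$. Since $H^2(\Gamma,\mathfrak g)=0$, the map $R^\square\to B_U/\mathfrak m_U^2$ lifts to $Q$. The resulting map $R^\square\to Q/\mathfrak m_Q^{j+1}$ factors through some $B_{U'}/\mathfrak m_{U'}^{j+1}$. The composite
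$$P^j_{U'}\to E^j_{U'}\to\mathfrak m_Q^j/\mathfrak m_Q^{j+1}=\operatorname{Sym}^j(\mathfrak m_Q/\mathfrak m_Q^2)\to\operatorname{Sym}^j(\mathfrak m_U/\mathfrak m_U^2)$$
is the projection to $P_U^j$ followed by an injection. This proves the claim.

The induced maps $E^j_{U'}\to P_U^j$ are equivariant, because $P^j_{U'}\to E^j_{U'}$ is surjective. They give compatible algebra maps $\theta_U:E\to P_U$ that send $E^Z$ into $P_U^Z$. The $\theta_U$ are jointly injective, since $E\to E_U$ factors through $\theta_U$.

By (2), we may choose $U_0$ with $\dim P^Z_{U_0}$ maximal. For $U\subset U_0$, the map $P_U^Z\to P_{U_0}^Z$ is finite. Its source is a finitely generated domain whose dimension is at most that of the target. So the map is injective. Hence $\theta_{U_0}$ is injective on $E^Z$, and Lemma 3.2 applies with $C=P_{U_0}$. ∎

## 4. Pseudocharacters in characteristic zero

No finiteness assumption is made on $\Gamma$ in this section. Fix a closed embedding $G\subset\mathrm{SL}_m$, so that $\mathcal O[G]$ is generated by matrix entries. We use that compact subgroups of $\mathrm{GL}_m(L)$ are $p$-adic Lie groups, hence topologically finitely generated.

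**Lemma 4.1.** *Let $\Theta_0\in X_{\bar\rho}(L)$. After a finite extension of $L$, there is a continuous lift $\rho_0:\Gamma\to G(\mathcal O)$ of $\bar\rho$ that is completely reducible over $\bar L$ and has pseudocharacter $\Theta_0$.*

*Proof.* Take $\rho_1:\Gamma\to G(\bar L)$ as in (F3). By Baire's theorem it is defined over a finite extension, which we take to be $L$. Choose $s\in\Gamma^r$ that topologically generates the image of $(\rho_1,\bar\rho)$. The orbit of $\rho_1(s)$ is closed in $G^r_L$ by (F2). Let $Y$ be its schematic closure in $G^r$. It is flat over $\mathcal O$ and $G^0$-stable.

Suppose $\bar\rho(s)\notin Y$. Then $Y$ and $\Omega$ are disjoint. By (F1), some $f\in\mathcal O[G^r]^{G^0}$ equals $0$ on $Y$ and $1$ on $\Omega$. This is impossible, because $f(\rho_1(s))=\Theta_0(f)(s)$ reduces to $f(\bar\rho(s))$.

So $\bar\rho(s)\in Y$. By flatness, it lifts to a point of $Y(\mathcal O)$ after a finite extension. That point has the form $g\rho_1(s)g^{-1}$ with $g\in G^0(\bar L)$. By the choice of $s$, the representation $\rho_0=g\rho_1g^{-1}$ is integral and lifts $\bar\rho$. ∎

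**Proposition 4.2.** *Let $A$ be a finite-dimensional local $L$-algebra. Every $\Theta\in X_{\bar\rho}(A)$ is induced by a continuous $\mathcal O$-algebra map $R^\flat\to A$.*

*Proof.* It suffices to construct a continuous $\mathcal O$-*linear* map $\phi:R^\square\to A$ such that
$$\phi\big(f(\rho^\square(\gamma))\big)=\Theta(f)(\gamma)\quad\text{for all invariant }f.\tag{3}$$
Indeed, $\phi$ is then multiplicative on a dense subalgebra of $R^\flat$, hence on $R^\flat$.

The ring $A$ is an algebra over its residue field $L'$. To prove the proposition, we may replace $L$ by a finite extension $L''$ of $L'$, and $A$ by $A\otimes_{L'}L''$, which contains $A$ as a closed subring. So we may assume that $A$ has residue field $L$ and that $\Theta\equiv\Theta_{\rho_0}$ modulo $\mathfrak m_A$, with $\rho_0$ as in Lemma 4.1. Extend $\Theta$ linearly to the rings $L[G^n]^{G^0}$.

Choose $s\in\Gamma^r$ such that $x=\rho_0(s)$ topologically generates $\rho_0(\Gamma)$. The orbit $\Omega_x\subset G^r_L$ is closed. The stabiliser $H\subset G^0_L$ of $x$ is therefore reductive, and it centralises $\rho_0(\Gamma)$. Let $\mathfrak a\subset L[G^r]$ be the ideal of $\Omega_x$, and let $\mathfrak A_n\subset L[G^r\times G^n]$ be the ideal of $\Omega_x\times\{1\}$. Put $K=\ker\rho_0$.

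**Step 1. There is an integer $\nu$, independent of $n$, such that**
$$\Theta(f)(s,y)=0\quad\text{for all }f\in(\mathfrak A_n^\nu)^{G^0},\ y\in K^n.\tag{4}$$

Let $V$ be the space of $m\times m$ matrices over $L$. Give the algebra
$$D_n=\Big(\bigoplus_{i\ge0}\mathfrak a^i\Big)\otimes L[V^n]$$
its total grading. The embedding $g\mapsto g-1$ of $G$ in $V$ gives an equivariant algebra map $D_n\to L[G^r\times G^n]$. It sends the part of degree $\ge j$ onto $\mathfrak A_n^j$. The same holds on invariants, since the characteristic is zero.

By Weyl's polarisation theorem, for $n\ge m^2$ the space $D_n^{G^0}$ is spanned by the $\mathrm{GL}_n$-translates of $D_{m^2}^{G^0}$. (This follows from Cauchy's formula, since only partitions with at most $\dim V$ rows occur in $L[V^n]$.) Hence the algebra $D_n^{G^0}$ is generated in degrees at most some $\beta\ge1$ independent of $n$.

A generator of positive degree maps to an invariant function that vanishes at $(x,1)=\rho_0(s,y)$. Its $\Theta$-value at $(s,y)$ therefore lies in $\mathfrak m_A$. If $\mathfrak m_A^e=0$, then $\nu=e\beta$ satisfies (4).

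**Step 2. Extension of $\Theta$ to non-invariant functions.**

Call $\gamma\in\Gamma^n$ *special* if $\gamma_i=w_i(s)y_i$ with positive words $w_i$ and $y_i\in K$. Special tuples are dense in $\Gamma^n$. For such a tuple, the map
$$\tau(g,g')=\big(g,(w_i(g)g'_i)_i\big)$$
is an equivariant automorphism of $G^r\times G^n$, and $\Theta(f)(s,\gamma)=\Theta(f\circ\tau)(s,y)$. The automorphism $\tau$ preserves the ideal $\mathfrak a^\nu\otimes L[G^n]\subset\mathfrak A_n^\nu$. So (4) and continuity give
$$\Theta(f)(s,\gamma)=0\quad\text{for all }f\in(\mathfrak a^\nu\otimes L[G^n])^{G^0},\ \gamma\in\Gamma^n.\tag{5}$$

By Luna's slice theorem [Lu], the thickened orbit $\operatorname{Spec}(L[G^r]/\mathfrak a^\nu)$ has the form $G^0\times^H\Sigma$. Here $\Sigma$ is an $H$-stable closed subscheme supported at $x$, and $\Sigma\cap\Omega_x$ is the reduced point $x$. Consequently the restriction map
$$L[G^r\times G^n]^{G^0}\to L[\Sigma\times G^n]^H$$
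is surjective, with kernel $(\mathfrak a^\nu\otimes L[G^n])^{G^0}$.

For $h\in L[G^n]$, let $h^\natural$ be its image under the Reynolds operator of $H$. Choose a $G^0$-invariant function $\tilde h$ that restricts to $1\otimes h^\natural$ on $\Sigma\times G^n$, and set
$$\phi(h)(\gamma)=\Theta(\tilde h)(s,\gamma).$$
By (5), this does not depend on the choice of $\tilde h$. It is linear in $h$ and continuous in $\gamma$. It equals $\Theta(h)(\gamma)$ when $h$ is $G^0$-invariant. Word maps are equivariant, so they commute with the Reynolds operator. This gives
$$\phi(h\circ w)(\gamma)=\phi(h)(w(\gamma)).\tag{6}$$

Let $\mathcal B=\bigotimes_{\gamma\in\Gamma}\mathcal O[G]$, with tautological matrices $g_\gamma$. By (6), the rule $h(g_{\gamma_1},\dots,g_{\gamma_n})\mapsto\phi(h)(\gamma)$ defines an $\mathcal O$-linear map $\phi:\mathcal B\to A$. Again by (6), it kills the ideal generated by the entries of the matrices $g_{\gamma\gamma'}-g_\gamma g_{\gamma'}$.

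**Step 3. The map $\phi$ extends continuously to $R^\square$.**

Put $t(\gamma)=g_\gamma-\rho_0(\gamma)$. The $\mathcal O$-module $\mathcal B$ is spanned by the monomials in the entries of these matrices. Each function
$$\mu_{a,b}(\gamma_1,\dots,\gamma_n)=\phi\big(t(\gamma_1)_{a_1b_1}\cdots t(\gamma_n)_{a_nb_n}\big)$$
is continuous on $\Gamma^n$, as one sees by expanding the product.

We claim that $\mu_{a,b}=0$ for $n\ge\nu$. It suffices to check this at a special tuple $\gamma$. The function
$$h(g')=\prod_i\big(g'_i-\rho_0(\gamma_i)\big)_{a_ib_i}$$
vanishes to order at least $\nu$ at the $H$-fixed point $\rho_0(\gamma)$. So does $h^\natural$. Since $\tau(x,1)=(x,\rho_0(\gamma))$, the restriction of $\tilde h\circ\tau$ to $\Sigma\times G^n$ lies in the $\nu$-th power of the maximal ideal of $(x,1)$. That maximal ideal is the restriction of $\mathfrak A_n$.

The closed subscheme defined by $\mathfrak A_n^\nu$ is $G^0$-stable and lies in $G^0\times^H(\Sigma\times G^n)$. We have just shown that the invariant function $\tilde h\circ\tau$ vanishes on its fibre over the base point of $G^0/H$. Hence $\tilde h\circ\tau\in\mathfrak A_n^\nu$, and (4) proves the claim.

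So only finitely many of the functions $\mu_{a,b}$ are nonzero. By compactness of $\Gamma$, the image $\phi(\mathcal B)$ lies in an $\mathcal O$-lattice $A_0\subset A$. Given $c\ge1$, choose $U$ such that $\rho_0$ modulo $\varpi^c$ and all $\mu_{a,b}$ modulo $\varpi^cA_0$ depend only on classes modulo $U$. Then $\phi$ modulo $\varpi^cA_0$ kills

* the ideal generated by the entries of $g_{\gamma u}-g_\gamma$, for $\gamma\in\Gamma$ and $u\in U$;
* the $(\nu+c)$-th power of the ideal generated by $\varpi$ and the entries of the $t(\gamma)$.

It therefore factors through $B_U/\mathfrak m_U^{\nu+c}$. Passing to the limit over $c$ gives a continuous map $R^\square\to A_0$ satisfying (3). ∎

**Theorem 4.3.** *If $R^\flat$ is noetherian, then $(\operatorname{Spf}R^\flat)^{\rm rig}$ represents $X_{\bar\rho}$.*

*Proof.* Both functors are sheaves. By (F5), it suffices to show that
$$\operatorname{Hom}_{\rm cont}(R^\flat,A)\to X_{\bar\rho}(A)$$
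is bijective for every affinoid algebra $A$. It is injective because the elements $f(\rho^\square(\gamma))$ are dense in $R^\flat$.

A noetherian profinite local ring carries its maximal-adic topology. So by density we can write $R^\flat=\mathcal O[[T_1,\dots,T_h]]/J$, where each $T_i$ maps to an element $f_i(\rho^\square(\gamma^{(i)}))$ of the maximal ideal.

Let $\Theta\in X_{\bar\rho}(A)$. The elements $\Theta(f_i)(\gamma^{(i)})$ have absolute value $<1$ at every point. By the maximum principle they are topologically nilpotent. They thus define a continuous map $\psi:\mathcal O[[T]]\to A$.

Let $A'$ be an artinian local quotient of $A$. By Proposition 4.2, the image of $\Theta$ over $A'$ comes from a continuous map $R^\flat\to A'$. This map agrees with $\psi$ on the $T_i$, hence everywhere. Since $A$ embeds in the product of all such $A'$, the map $\psi$ kills $J$ and induces $\Theta$. ∎

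## 5. A lower bound for the dimension

**Proposition 5.1.** *Suppose that $H^2(\Gamma,\mathfrak g)=0$ and that $X_{\bar\rho}$ is represented by a rigid space. Then this space is nonempty, and each of its local rings has dimension at least $\delta$.*

*Proof.* The space is nonempty because $\bar\rho$ lifts to $\mathcal O$. Let $z$ be a point, with local ring $(\mathcal O_z,\mathfrak m_z)$. Extending $L$ changes neither dimensions nor $\delta$. So by Lemma 4.1 we may assume that $z$ comes from a lift $\rho_0:\Gamma\to G(\mathcal O)$.

Fix $U$ and put $e=\dim k[N_U]^Z$. We must show that $\dim\mathcal O_z\ge e$, and we may assume $e>0$.

Choose $s$ generating $\Gamma/U$, and algebraically independent homogeneous elements $q_1,\dots,q_e\in k[N_U]^Z$. After replacing the $q_i$ by powers, Lemma 3.1 lets us assume that they have a common degree $b>0$ and lift to elements $f_i\in(\mathfrak n_s^b)^{G^0}$.

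Let $c_1,\dots,c_l$ be a basis of $Z^1(\Gamma/U,\mathfrak g)$. The lifts $\rho_0$ and $(1+\sum v_ic_i)\bar\rho$ glue to a lift over $\mathcal O\times_k k[v]/(v)^2$. This ring is a quotient of $\mathcal O[[v]]=\mathcal O[[v_1,\dots,v_l]]$. Since $H^2(\Gamma,\mathfrak g)=0$, the glued lift extends to $\rho:\Gamma\to G(\mathcal O[[v]])$. By construction,
$$f_i(\rho(s))\equiv q_i\Big(\sum_a v_ac_a\Big)\pmod{(\varpi)+(v)^{b+1}}.$$

Consider the monomials of degree at most $j$ in the $f_i(\rho(s))$. Their leading forms show that they are linearly independent in $k[v]/(v)^{bj+1}$. They are therefore linearly independent in $A_j=L[v]/(v)^{bj+1}$.

The pseudocharacter of $\rho$ over $A_j$ gives a map $\mathcal O_z/\mathfrak m_z^{bj+1}\to A_j$. Its image contains the $f_i(\rho(s))$, which are specialisations of values of the universal pseudocharacter. Hence
$$\dim_L\mathcal O_z/\mathfrak m_z^{bj+1}\ge\binom{j+e}{e}$$
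for all $j$. So $\dim\mathcal O_z\ge e$. ∎

## 6. The ring $R^{\rm ps}$

### Projective covers

**Lemma 6.1.** *If $\Gamma$ is a projective profinite group and $R^\flat$ is noetherian, then $R^{\rm ps}=R^\flat$.*

*Proof.* Choose a surjection $q:F\to\Gamma$ from a free profinite group on a basis converging to $1$. By projectivity it has a section $\sigma$. Let $I$ be a finite subset of the basis that contains all basis elements outside $\ker(\bar\rho q)$. Let $\pi_I:F\to F_I\subset F$ be the retraction killing the other basis elements, and put $e_I=q\pi_I\sigma$. Then $\bar\rho e_I=\bar\rho$. For each $U$, we have $e_I\equiv\mathrm{id}$ modulo $U$ once $I$ is large enough.

Let $\Theta$ be a deformation of $\Theta_{\bar\rho}$ to a finite local ring $A$. By (F4), $\Theta\circ q|_{F_I}$ is induced by a map $R^\flat(F_I)\to A$. The homomorphism $\pi_I\sigma$ gives a map $R^\flat(\Gamma)\to R^\flat(F_I)$. So $\Theta\circ e_I$ is induced by a continuous map $R^\flat(\Gamma)\to A$. There are only finitely many such maps, since $R^\flat(\Gamma)$ is noetherian.

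For fixed $n$, the algebra $\mathcal O[G^n]^{G^0}$ is finitely generated, so $\Theta_n$ factors through some $(\Gamma/U)^n$. Thus $(\Theta\circ e_I)_n=\Theta_n$ for large $I$. One of the finitely many maps therefore induces $\Theta_n$ for infinitely many $n$, and hence for all $n$. So every discrete quotient of $R^{\rm ps}$ is a quotient of $R^\flat$. ∎

Every profinite group has a *universal Frattini cover* $\tilde\Gamma\to\Gamma$ [FJ, §22.6]. The group $\tilde\Gamma$ is projective, so $H^2(\tilde\Gamma,\mathfrak g)=0$. No proper closed subgroup of $\tilde\Gamma$ surjects onto $\Gamma$.

**Lemma 6.2.** *If $V$ is a finite semisimple $k[\Gamma]$-module, then $Z^1(\tilde\Gamma,V)=Z^1(\Gamma,V)$.*

*Proof.* The module $V$ is also semisimple over $\mathbb F_p[\Gamma]$, so it suffices to treat a simple $\mathbb F_p[\Gamma]$-module. A cocycle $c$ restricts to an equivariant homomorphism on $\ker(\tilde\Gamma\to\Gamma)$, which is zero or surjective. If it were surjective, $c^{-1}(0)$ would be a proper closed subgroup surjecting onto $\Gamma$. So it is zero, and $c$ factors through $\Gamma$. ∎

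### The general linear group

Let $G=\mathrm{GL}_d$. Write $\bar\rho\otimes\bar k=\bigoplus_iV_i\otimes M_i$, with distinct irreducible $V_i$ and nonzero multiplicity spaces $M_i$. Then $Z_{\bar k}=\prod_i\mathrm{GL}(M_i)$ is smooth, and
$$N\otimes\bar k=H^1(\Gamma,\mathfrak g)\otimes\bar k=\bigoplus_{i,j}\operatorname{Ext}^1_\Gamma(V_i,V_j)\otimes\operatorname{Hom}(M_i,M_j).$$
Draw an edge $i\to j$ when $\operatorname{Ext}^1_\Gamma(V_i,V_j)\ne0$.

**Lemma 6.3.** *The following are equivalent:*

1. *$\delta<\infty$;*
2. *every edge on an oriented cycle, loops included, has a finite-dimensional Ext group;*
3. *hypothesis (a) holds for some $\lambda$.*

*Proof.* We have already seen that 3 implies 1.

Suppose 2 fails. Take a simple cycle through an edge with infinite-dimensional Ext group. Choose $r$ independent classes on that edge and one nonzero class on each other edge of the cycle. On the corresponding submodule of $N\otimes\bar k$, the $r$ traces of the composites around the cycle are algebraically independent invariants. As $r$ is arbitrary, $\delta=\infty$.

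Suppose 2 holds. Let $a_i$ be the number of vertices from which $i$ can be reached, including $i$ itself. For an edge $i\to j$ we have $a_j\ge a_i$, with equality exactly when the edge lies on a cycle. The cocharacter acting on $M_i$ by $t^{a_i}$ then satisfies (a). ∎

**Proposition 6.4.** *If $G=\mathrm{GL}_d$ and $\delta<\infty$, then $R^{\rm ps}$ is noetherian.*

*Proof.* We must show that there are only finitely many continuous determinants over $k[\epsilon]$ deforming $\det\bar\rho$. We may enlarge $k$ so that the $V_i$ are defined over $k$. Take distinct deformations $D_1,\dots,D_l$. We will bound $l$.

Let $\Lambda$ be the image of $k[\Gamma]$ in $\prod_\alpha k[\epsilon][\Gamma]/\ker D_\alpha$. By [Ch, Lemmas 2.10, 2.33 and Thm. 2.12], $\Lambda$ is a quotient of some $k[\Gamma/U]$, and it surjects onto $\prod_i\operatorname{End}(V_i)$ with nilpotent kernel $J$. Each $D_\alpha$ is given by a multiplicative $k$-polynomial law $\Lambda\to k[\epsilon]$.

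By Wedderburn's theorem, $\Lambda=\prod_i\operatorname{End}(V_i)\oplus J$. Let $e_i$ be the identity of the $i$-th factor. Then
$$\dim e_j(J/J^2)e_i=\dim V_i\cdot\dim V_j\cdot\dim\operatorname{Ext}^1_\Lambda(V_i,V_j),$$
and $\operatorname{Ext}^1_\Lambda\subset\operatorname{Ext}^1_\Gamma$. The algebra $\Lambda$ is generated by its semisimple part together with lifts to $e_jJe_i$ of bases of these spaces.

With the $a_i$ of Lemma 6.3, give $e_j\Lambda e_i$ the degree $a_j-a_i$. All the chosen generators have degree $\ge0$, so $\Lambda=\bigoplus_{n\ge0}\Lambda_n$. The subalgebra $\Lambda_0$ is generated by the semisimple part and the generators attached to edges on cycles. So $\Lambda_0$ has at most $r$ generators, where $r$ depends only on $\bar\rho$.

Put $u=\sum_it^{a_i}e_i$. Let $B$ be a commutative $k$-algebra, and let $x=\sum x_n\in\Lambda\otimes B$. In $B[\epsilon][t^{\pm1}]$ we have
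$$D_\alpha\Big(\sum t^nx_n\Big)=D_\alpha(uxu^{-1})=D_\alpha(x).$$
Both ends are polynomials in $t$. Setting $t=0$ gives $D_\alpha(x)=D_\alpha(x_0)$.

So the $D_\alpha$ remain distinct on $\Lambda_0$, and hence on the free $k$-algebra with $r$ generators. The $d$-dimensional determinants of that algebra are represented by a finitely generated $k$-algebra [Ch, Prop. 2.38]. It has only finitely many $k[\epsilon]$-points, and their number bounds $l$. ∎

## 7. Proofs of the main results

**Theorem D(1).** Case (b) is Proposition 6.4.

In case (c), Lemma 6.2 shows that $\tilde\Gamma$ has the same invariant $\delta$ as $\Gamma$. If instead $H^1(\Gamma,\mathfrak g^{\rm ss})$ is finite, then Lemma 6.2 and the long exact cohomology sequences show that $H^1(\tilde\Gamma,\mathfrak g)$ is finite. In both situations $\tilde\Gamma$ satisfies (d).

By Proposition 3.3 and Lemma 6.1, $R^{\rm ps}(\tilde\Gamma)$ is noetherian. So are its quotients $R^{\rm ps}(\Gamma)$ and $R^\flat(\Gamma)$. In case (c) these rings have dimension at most $\delta+1$. ∎

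**Theorem A.** In every case $R^\flat$ is noetherian of dimension at most $\delta+1$. For (a) and (d) this is Proposition 3.3. Case (b) reduces to (a) by Lemma 6.3, and case (c) was just treated. Now apply Theorem 4.3 and (F5). ∎

**Theorem B.** Part 1 follows from Theorem A(d) and Proposition 5.1. Part 2 follows by applying part 1 to the universal Frattini cover, using Lemma 6.2. ∎

**Corollary C.** By Theorems A and B, it suffices to show that $X$ is a disjoint union of functors $X_{\bar\rho}$.

Let $A$ be a connected affinoid algebra and let $\Theta\in X(A)$. The reduction $\tilde A=A^\circ/A^{\circ\circ}$ is a reduced, connected, finitely generated $k$-algebra. So the integral closure of $k$ in $\tilde A$ is a finite field.

The embedding $G\subset\mathrm{GL}_m$ turns $\Theta$ into a continuous determinant. By [Ch, Lemmas 3.10, 3.15], the values of this $\mathrm{GL}_m$-pseudocharacter lie in a compact subring of $A^\circ$, whose image in $\tilde A$ is finite. By [Co, Thm. 1.1] and the finiteness of $G/G^0$, the ring $\mathcal O[G^n]^{G^0}$ is integral over $\mathcal O[\mathrm{GL}_m^n]^{\mathrm{GL}_m}$. Hence all values of $\Theta$ lie in $A^\circ$, and their reductions generate a finite field $k'\subset\tilde A$.

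By (F3), the reduced pseudocharacter comes from a completely reducible $\bar\rho$. Its conjugacy class is stable under the Frobenius of $k'$, so by Lang's theorem we may take $\bar\rho$ to be defined over $k'$. By Hensel's lemma, the inclusion $k'\subset\tilde A$ makes $A$ an algebra over the corresponding unramified extension $L'$ of $L$ in a unique way. Then $\Theta\in X_{\bar\rho}(A)$.

Thus $X$ is the disjoint union of the $X_{\bar\rho}$, each formed over its field $L'$ and viewed over $L$. There is one term for each Galois orbit of residual pseudocharacters. ∎

## 8. Two examples

### 8.1. Proof of Theorem D(2)

Assume $|k|>2$, and put
$$G=(\mathrm{GL}_p\times\mathrm{GL}_p)/\{(t,t^{-1})\},\qquad\Delta=\mathrm{SL}_p(k),\qquad V=\mathfrak{sl}_p(k)/k\cdot1 .$$
Let $\Gamma=V^{\mathbb N}\rtimes\Delta$ and $\bar\rho(v,g)=(g,1)$. This representation is completely reducible, since $\Delta$ is irreducible in the first factor. Note that $\mathrm{GL}_p(k)=k^\times\Delta$. Write $e_{ij}$ for the matrix units.

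**The group $H^1(\Gamma,\mathfrak g)$ is finite.** As a $\Delta$-module, $\mathfrak g\cong\mathfrak{gl}_p(k)\oplus k^{p^2-1}$, and the trivial module $k$ embeds in $\mathfrak{gl}_p(k)$. By inflation–restriction, it suffices to prove the following: an additive equivariant map $\psi:\mathfrak{sl}_p(k)\to\mathfrak{gl}_p(k)$ that kills the scalars is zero.

The matrix $\psi(e_{12})$ commutes with the units of the commutant of $e_{12}$. These units span the commutant, because $|k|>2$. By the double commutant theorem, $\psi(e_{12})=a+be_{12}$ for some $a,b\in k$. Conjugating by diagonal matrices gives $\psi(xe_{12})=a+xbe_{12}$ for all $x\in k^\times$. Additivity, applied with $x$, $y$ and $x+y$ all nonzero, gives $a=0$.

So $\psi$ is multiplication by $b$ on all nilpotent matrices of rank one. These generate $\mathfrak{sl}_p(k)$ additively. Finally, $\psi(1)=0$ gives $b=0$.

**Invariants of $G$ descend to $\mathrm{PGL}_p$.** Let $f\in k[G^n]^G$. We claim that the restriction of $f$ to $(\mathrm{SL}_p\times1)^n$ descends to a function $\bar f$ on $\mathrm{PGL}_{p,k}^n$.

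We may assume that $f$ is homogeneous, of degrees $(a_1,\dots,a_n)$, for translation by the centre $\mathbb G_m^n$. If $p$ divides every $a_i$, then $f$ is $\mu_p^n$-invariant and the claim is clear.

Suppose $p\nmid a_i$. For fixed $g_1,\dots,g_n\in\mathrm{SL}_p(\bar k)$, the function
$$h\mapsto f\big((g_1,1),\dots,(g_i,h),\dots,(g_n,1)\big)$$
is a class function on $\mathrm{GL}_p$, homogeneous of degree $a_i$. It is a polynomial in the functions $\operatorname{tr}\wedge^jh$ for $0<j<p$ and in $(\det h)^{\pm1}$. Since $p\nmid a_i$, each monomial involves some $\operatorname{tr}\wedge^jh$ with $0<j<p$. At $h=1$ this factor equals $\binom pj=0$. So the restriction of $f$ is zero, which proves the claim.

The maps $f\mapsto\bar f$ are algebra maps compatible with word substitutions. So every continuous homomorphism $\sigma:\Gamma\to\mathrm{PGL}_p(k[\epsilon])$ defines a $G$-pseudocharacter
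$$\Theta^\sigma(f)(\gamma)=\bar f(\sigma(\gamma)).$$

**The tangent space of $R^{\rm ps}$ is infinite.** Put $\sigma_i(v,g)=(1+\epsilon v_i)g$. Each $\Theta^{\sigma_i}$ deforms $\Theta_{\bar\rho}$. To separate them, pull back the invariant function
$$F(g_1,g_2)=\operatorname{tr}(g_1)\operatorname{tr}(g_2)\operatorname{tr}\big((g_1g_2)^{-1}\big)$$
along the first projection $G\to\mathrm{PGL}_p$.

Let $\gamma_1=(v,1+e_{12})$, where $v_i=e_{21}$ and the other coordinates of $v$ vanish. Let $\gamma_2\in\Delta$ be a scalar multiple of $\operatorname{diag}(t,1,\dots,1)$, with $t\ne0,1$. At $(\gamma_1,\gamma_2)$, the value of $\Theta^{\sigma_i}(F)$ is
$$\epsilon(t-1)(t^{-1}-1)\ne0,$$
while the value of $\Theta^{\sigma_j}(F)$ is $0$ for $j\ne i$. So there are infinitely many deformations over $k[\epsilon]$, and $R^{\rm ps}$ is not noetherian. ∎

### 8.2. A faithful family on a group that fails $\Phi_p$

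Let $p$ be odd, $G=\mathrm{PGL}_p$ and $\Gamma=\mathrm{PGL}_p(\mathbb Z_p[[t]])$. Let $\bar\rho$ be reduction modulo $(p,t)$.

The determinant maps $\Gamma$ onto $\mathbb Z_p[[t]]^\times$ modulo $p$-th powers. This is an infinite elementary abelian $p$-group, so $\Gamma$ fails $\Phi_p$.

The image $\Gamma_1$ of $\mathrm{SL}_p(\mathbb Z_p[[t]])$ is a closed normal subgroup. It is topologically generated by the finitely many matrices $1+e_{ij}$ and $1+te_{ij}$ with $i\ne j$. Since $\mathrm{SL}_p(\mathbb F_p)$ is perfect and absolutely irreducible, $\mathfrak g^{\Gamma_1}=0$. So $H^1(\Gamma,\mathfrak g)$ injects into the finite group $H^1(\Gamma_1,\mathfrak g)$, and Theorem A(a) applies.

The tautological representation gives a family in $X_{\bar\rho}$ over the open unit disc. Its specialisations at points of $p\mathbb Z_p$ have Zariski dense image, and their kernels intersect trivially. By (F3), this family of pseudocharacters factors through no proper quotient of $\Gamma$.
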